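# Spanning subtrees of random binary search trees: limit theorems uniform in the number and position of the nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panholzer and Prodinger proved that, for fixed $p$, the size of the subtree spanned by $p$ random nodes of a random binary search tree of size $n$ is asymptotically normal. We remove the restriction on $p$. The Kolmogorov distance to the normal law has exact order $(p\log(n/p))^{-1/2}$, uniformly for $2\le p\le n-1$. Hence the central limit theorem holds if and only if $n-p\to\infty$. We also find the exact order for every prescribed set of keys. In both settings we obtain the leading constant, a local Edgeworth expansion, Cramér-type tail estimates and a Poisson approximation.

## 1. Introduction

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Insert the keys $[n]=\{1,\dots,n\}$ into a binary search tree in increasing order of their *priorities* $U_j$. This is the random permutation model. Counting a node as its own ancestor, we have the standard criterion
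$$j\text{ is an ancestor of }k\iff U_j\text{ is the least priority of the keys between $j$ and $k$ inclusive.}\tag{1}$$

For a set $S=\{s_1<\dots<s_p\}$ of *marked* keys, define:

- $Y$, the number of nodes in the smallest connected subgraph containing $S$;
- $X$, the number of ancestors of marked keys. This is the number of passes of Multiple Quickselect for the ranks $S$.

We write $X_{n,p}$ and $Y_{n,p}$ when $S$ is a uniformly random $p$-subset, independent of the tree.

### Previous results

For random $S$, Mahmoud and Neininger [10] proved asymptotic normality of $Y_{n,2}$. Panholzer and Prodinger [12, Theorems 4 and 5] proved it for $X_{n,p}$ and $Y_{n,p}$ with $p$ **fixed**, with Kolmogorov error $O_p((\log n)^{-1/2})$. They also gave exact formulas for the mean and variance of $Y_{n,p}$. The fixed-$p$ theorem was extended to generalized $M$-ary search trees by Panholzer [11], and to increasing trees by Panholzer and Prodinger [13].

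For prescribed $S$, the mean of $X$ is known from Prodinger [14]. Devroye and Neininger [2] proved central limit theorems for one and two keys. For one key, Grübel and Stefanoski [4] proved a Poisson approximation with total variation error $O(1/\log n)$.

I know of no earlier limit theorem for these variables with $p$ growing, or with three or more prescribed keys.

### New results

Throughout, $c,C,\delta$ are positive **absolute** constants whose values may change. The constants in $O(\cdot)$ and $\asymp$ are also absolute. Let $\Phi,\varphi$ be the standard normal distribution function and density, and put
$$d_K(Z)=\sup_x\Big|\mathbb P\big(Z\le \mathbb EZ+x\sqrt{\operatorname{Var}Z}\,\big)-\Phi(x)\Big|.$$

**Theorem 1.** For all $2\le p\le n-1$,
$$\frac{c}{\sqrt{p\log(n/p)}}\le d_K(Y_{n,p})\le\frac{C}{\sqrt{p\log(n/p)}}.$$
Let $n\to\infty$ with $p=p(n)$. Then $Y_{n,p}$ is asymptotically normal if and only if $n-p\to\infty$. If $n-p=k$ is fixed, $n-Y_{n,p}$ converges in law to $\mathrm{Bin}(k,1/3)$. If $p=o(n)$, then
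$$d_K(Y_{n,p})\sim\frac1{3\sqrt{\pi p\log(n/p)}}.$$

This follows from a more general result. Put
$$s_0=0,\qquad s_{p+1}=n+1,\qquad g_i=s_{i+1}-s_i\ \ (0\le i\le p),\qquad D=s_p-s_1+1.$$
We treat the following variables $Z$, each with a weight $W$ and an error parameter $N$.

| $Z$ | $W$ | $N$ |
|---|---|---|
| $X$, for prescribed $S$ | $\log g_0+\log g_p+2\sum_{i=1}^{p-1}\log g_i$ | $\#\{i:g_i\ge2\}$ |
| $Y$, for prescribed $S$ | $\log\min(g_0,D)+\log\min(g_p,D)+2\sum_{i=1}^{p-1}\log g_i$ | $\#\{i:g_i\ge2\}$ |
| $X_{n,p}$ or $Y_{n,p}$ | $2p\log(n/p)$ | $\min(p,n-p)$ |

We assume $1\le p\le n-1$, and $p\ge2$ for $Y$ and $Y_{n,p}$. Then $1\le N\le2W$ in every case.

**Theorem 2 (uniform quasi-power estimate).** In every case of the table:

(a) For complex $v$ with $|v-1|<\delta$,
$$\mathbb E\,v^{Z-p}=\exp\big((v-1)W+R(v)\big),$$
where $R$ is analytic and $|R(v)|\le CN|v-1|$.

(b) For real $t$ with $|t|\le\pi$, we have $|\mathbb E\,e^{\mathrm itZ}|\le e^{-cWt^2}$.

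When $p=n$, both statements hold trivially with $W=N=0$.

**Theorem 3.** In every case of the table, let $\kappa_j$ be the cumulants of $Z-p$, and put $\sigma^2=\kappa_2$ and $\gamma=\kappa_3/\sigma^2$.

(i) We have $|\kappa_j-W|\le j!\,C^jN$ for all $j\ge1$, and $\sigma^2\asymp W$.

(ii) For every integer $k$, with $x_k=(k-\mathbb EZ)/\sigma$,
$$\mathbb P(Z=k)=\frac{\varphi(x_k)}{\sigma}\Big(1+\frac{\gamma(x_k^3-3x_k)}{6\sigma}\Big)+O(\sigma^{-3}).$$

(iii) We have $d_K(Z)\asymp W^{-1/2}$, and
$$d_K(Z)=\frac{3+|\gamma|}{6\sqrt{2\pi}\,\sigma}+O(\sigma^{-4/3}).$$
In particular, asymptotic normality holds if and only if $W\to\infty$.

(iv) For $0\le x\le c\sigma$ and either sign,
$$\mathbb P\big(\pm(Z-\mathbb EZ)\ge x\sigma\big)=(1-\Phi(x))\,e^{O(x^3/\sigma)}\Big(1+O\Big(\frac{1+x}\sigma\Big)\Big).$$

(v) The total variation distance between $Z-p$ and a Poisson variable with the same mean is at most $CN/W$.

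For fixed $p$, parts (i) and (iii) recover the normal approximation bounds of [12]. For one prescribed key, (v) recovers the order of the bound in [4]. For random $S$, (v) gives the error $O(1/\log(n/p))$ for all $p$.

### Method

The contributions of the gaps between marked keys form a one-dependent sequence. We analyse each gap through records, following Devroye [1] and Grübel and Stefanoski [4]. After its Poisson part is divided out, each gap contributes a factor close to $1$ in $L^2$, however long the gap is.

We control the product of these factors by the induction familiar from the local lemma and cluster expansions [15]; see Heinrich [5] for a related method for $m$-dependent sums. For random $S$ we condition geometric variables on their sum by Fourier inversion, a classical device [6]. The form of Theorem 2(a) is modelled on Hwang's quasi-powers [7].

We write $\varepsilon=|v-1|$ throughout. It is always below an absolute constant $\delta$, which we decrease finitely many times.

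## 2. Theorem 2 for $X$ and prescribed $S$

Set $U_0=U_{n+1}=0$, $V_i=U_{s_i}$ and $V=(V_0,\dots,V_{p+1})$. *Gap $i$* consists of the $g_i-1$ keys strictly between $s_i$ and $s_{i+1}$. It has $d_i$ marked endpoints, where $d_0=d_p=1$ and $d_i=2$ otherwise. Thus $W=\sum_i d_i\log g_i$.

Let $\xi_i$ count the keys in gap $i$ that are ancestors of a marked key, so that $X=p+\sum_i\xi_i$. By (1), each such key is an ancestor of a marked endpoint of its own gap. Hence the $\xi_i$ are conditionally independent given $V$, and
$$f_i=g_i^{-d_i(v-1)}\,\mathbb E[v^{\xi_i}\mid V],\qquad \chi_i=\mathbb E[e^{\mathrm it\xi_i}\mid V]$$
depend on $V$ only through $(V_i,V_{i+1})$.

If each $h_i$ is a function of $(V_i,V_{i+1})$, then for every index set $B$,
$$\mathbb E\prod_{i\in B}|h_i|\le\prod_{i\in B}\|h_i\|_2.\tag{2}$$
To see this, apply Cauchy–Schwarz to the products over even and odd indices. Each of these has independent factors.

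**Lemma 4.** For $\varepsilon<\delta$ and $|t|\le\pi$,
$$\|f_i-1\|_2\le C\varepsilon\,\mathbf 1_{\{g_i\ge2\}},\qquad \|\chi_i\|_2\le e^{-ct^2\log g_i}.$$

*Proof.* Drop the index $i$ from $g,d,\xi,f,\chi$. The case $g=1$ is trivial, so let $g\ge2$. Let $M$ and $M'$ count the keys in the gap with priority less than $V_i$ and $V_{i+1}$, respectively. The relative order of the priorities inside the gap is uniform and independent of $(V,M,M')$.

By (1), the $k$th earliest key of the gap is an ancestor of the left endpoint exactly when $k\le M$ and it is leftmost among the $k$ earliest. The symmetric statement holds on the right. Its rank among the $k$ earliest keys is uniform on $[k]$, independently over $k$. So, given $(V,M,M')$, $\xi$ is a sum of independent Bernoulli variables with parameters
$$\beta_k=\min\Big(1,\frac{\mathbf 1_{\{k\le M\}}+\mathbf 1_{\{k\le M'\}}}k\Big),\qquad 1\le k<g.$$
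Put $T=d\log g-\log(M+1)-\log(M'+1)$. Then
$$\sum_k\beta_k=d\log g-T+O(1),\qquad\sum_k\beta_k^2\le7.\tag{3}$$

The count $M$ or $M'$ is uniform on $\{0,\dots,g-1\}$ at a marked endpoint, and is zero at an unmarked one. Thus $T$ is a sum of $d\le2$ nonnegative variables, each exceeding $x$ with probability at most $e^{-x}$. By Cauchy–Schwarz,
$$\mathbb Ee^{T/4}\le2.\tag{4}$$

By (3),
$$g^{-d(v-1)}\prod_k\big(1+\beta_k(v-1)\big)=\exp\big(O(\varepsilon(1+T))\big).$$
Hence $|f-1|\le\mathbb E[C\varepsilon(1+T)e^{C\varepsilon(1+T)}\mid V]$. Together with (4), this proves the first bound.

For the second, use
$$|1-\beta+\beta e^{\mathrm it}|^2\le e^{-2\beta(1-\beta)(1-\cos t)},\qquad 1-\cos t\ge2t^2/\pi^2.$$
With $\lambda=t^2/(4\pi^2)\le1/4$, equations (3), (4) and Jensen's inequality give
$$\|\chi\|_2^2\le\mathbb Ee^{-\lambda\sum_k\beta_k(1-\beta_k)}\le e^{-\lambda(\log g-C)}.$$
This suffices when $g$ exceeds an absolute constant $g_*$.

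Let $2\le g\le g_*$. With probability at least $1/9$, the marked endpoints have priorities in $[1/3,2/3]$. In that event, $\xi=0$ if all priorities in the gap exceed $2/3$. Also $\xi=1$ if one is below $1/3$ and the others exceed $2/3$. Both values therefore have conditional probability at least $3^{-g_*}$, and
$$1-|\chi|^2\ge2\,\mathbb P(\xi=0\mid V)\,\mathbb P(\xi=1\mid V)(1-\cos t)\ge ct^2$$
on this event. This proves the remaining cases. ∎

**Lemma 5.** Let $h_0,\dots,h_p$ be complex random variables such that any two subfamilies whose index sets are at distance at least $2$ are independent. Suppose that $\mathbb E\prod_{i\in B}|h_i|\le\prod_{i\in B}\alpha_i$ for every $B$, where $0\le\alpha_i\le1/20$. Then $Q(A)=\mathbb E\prod_{i\in A}(1+h_i)$ is nonzero for every $A$, and
$$\Big|\frac{Q(A)}{Q(A\setminus\{i\})}-1\Big|\le5\alpha_i\qquad(i\in A).\tag{5}$$
Consequently $Q(\{0,\dots,p\})$ has a logarithm of modulus at most $10\sum_i\alpha_i$. This logarithm is analytic in any parameters in which all the $Q(A)$ are analytic.

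*Proof.* Use induction on $|A|$, starting from $Q(\emptyset)=1$. Expand the product. Group the terms containing $h_i$ by the maximal interval $B\ni i$ of indices occurring in the term. If $B^+$ denotes $B$ together with its two neighbours, we get
$$Q(A)-Q(A\setminus\{i\})=\sum_{\substack{B\text{ interval}\\ i\in B\subseteq A}}\mathbb E\Big[\prod_{j\in B}h_j\Big]\,Q(A\setminus B^+).$$
By induction, $|Q(A\setminus B^+)|\le2^{|B|+1}|Q(A\setminus\{i\})|$. At most $k$ intervals of size $k$ contain $i$. So the left side of (5) is at most
$$\alpha_i\sum_{k\ge1}k\,20^{-(k-1)}2^{k+1}=\frac{4\alpha_i}{0.81}\le5\alpha_i.$$
In particular $Q(A)\ne0$. For the last assertions, sum the principal logarithms of the ratios $Q(\{0,\dots,k\})/Q(\{0,\dots,k-1\})$. ∎

By conditional independence,
$$\mathbb Ev^{X-p}=e^{(v-1)W}\,\mathbb E\prod_{i=0}^pf_i,\qquad|\mathbb Ee^{\mathrm itX}|\le\mathbb E\prod_{i=0}^p|\chi_i|.\tag{6}$$
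By (2) and Lemma 4, Lemma 5 applies with $h_i=f_i-1$ and $\alpha_i=C\varepsilon\mathbf 1_{\{g_i\ge2\}}$. This proves (a). Part (b) follows directly from (2), (6) and Lemma 4.

## 3. Theorem 2 for $Y$ and prescribed $S$

In this section $W$ is the weight of $Y$. Let $J$ be the key of least priority in $[s_1,s_p]$; it is uniform on these $D$ keys. Let $l<s_1$ be the largest index, and $r>s_p$ the smallest index, with priority less than $U_J$. The values $l=0$ and $r=n+1$ are allowed.

By (1), $J$ is the lowest common ancestor of $S$, and its descendants are the keys in $(l,r)$. Therefore
$$Y=1+X^-+X^+,$$
where $X^-$ and $X^+$ count the ancestors of marked keys inside the subtrees on $(l,J)$ and $(J,r)$.

The event that $(l,J,r)$ takes a given value is invariant under permutations of the priorities within each of these two intervals. So, given $(l,J,r)$, the two subtrees are independent random binary search trees. Let $W'$ be the sum of their weights from the first row of the table. A subtree with no marked key has weight $0$.

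**Lemma 6.** We have $\mathbb Ee^{|W'-W|/6}\le C$ and $\mathbb P(W'\ge\log2)\ge1/3$.

*Proof.* Put $\hat g_i=\min(g_i,D)$, so that $\hat g_i=g_i$ for $0<i<p$ and $\sum_i\hat g_i\le3D$. Define
$$u_-=\log\frac{s_1-l}{\hat g_0},\qquad u_+=\log\frac{r-s_p}{\hat g_p},$$
$$u_0=\begin{cases}\log\dfrac{g_i^2}{(J-s_i)(s_{i+1}-J)}&\text{if }s_i<J<s_{i+1},\\[2mm] \log(\hat g_{i-1}\hat g_i)&\text{if }J=s_i.\end{cases}$$
The definitions of the weights give
$$W'-W=u_-\mathbf 1_{\{J\ne s_1\}}+u_+\mathbf 1_{\{J\ne s_p\}}-u_0.$$
Here $u_0\ge0$, and
$$\mathbb Ee^{u_0/2}=\frac1D\Big(\sum_{i=1}^{p-1}\sum_{x=1}^{g_i-1}\frac{g_i}{\sqrt{x(g_i-x)}}+\sum_{i=1}^p\sqrt{\hat g_{i-1}\hat g_i}\Big)\le\frac CD\sum_i\hat g_i\le C.$$

We have $s_1-l\le g_0$, and $\mathbb P(s_1-l\le x)=x/(x+D)$ for integers $0\le x<g_0$. For $y>0$ this gives $\mathbb P(u_-<-y)\le\hat g_0e^{-y}/D\le e^{-y}$. The probability $\mathbb P(u_->y)$ is zero if $g_0\le D$. Otherwise it is at most $D/(\lfloor De^y\rfloor+D)\le e^{-y}$. Thus $\mathbb Ee^{|u_-|/2}\le C$, and the same holds for $u_+$. Hölder's inequality proves the first claim.

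For the second, note that $W'\ge\log2$ whenever one of the two subtrees contains both a marked and an unmarked key. If some $x\in(s_1,s_p)$ is unmarked, this happens whenever $J\ne x$, which has probability at least $2/3$.

Otherwise $S$ is an interval different from $[n]$, and by symmetry we may assume $s_1>1$. It then happens whenever the least priority in $[s_1-1,s_p]$ is attained in $(s_1,s_p]$. This has probability $(D-1)/(D+1)\ge1/3$. ∎

*Proof of (a).* Let $Q(A)=\mathbb E\prod_{i\in A}f_i$ for the original set $S$, and let $Q=Q(\{0,\dots,p\})$. Apply (6) to each subtree that contains a marked key, and use (5) to remove its two boundary gaps. This gives
$$\mathbb E[v^{Y-p}\mid l,J,r]=v^{\mathbf 1_{\{J\notin S\}}}\,e^{(v-1)W'}\,Q(A^-)Q(A^+)\,(1+O(\varepsilon)),$$
where $A^-=\{0<i<p:s_{i+1}<J\}$ and $A^+=\{0<i<p:s_i>J\}$.

These two sets are at distance at least $2$, and their union omits at most four indices of $\{0,\dots,p\}$. By independence and (5),
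$$Q(A^-)Q(A^+)=Q(A^-\cup A^+)=Q\cdot(1+O(\varepsilon)).$$
All errors are uniform in $(l,J,r)$. For $\varepsilon\le1/12$, Lemma 6 now yields
$$\frac{\mathbb Ev^{Y-p}}{e^{(v-1)W}Q}=\mathbb E\big[e^{(v-1)(W'-W)}(1+O(\varepsilon))\big]=1+O(\varepsilon).$$
The left side is analytic in $v$. Since $\log Q=O(N\varepsilon)$ and $N\ge1$, part (a) follows.

*Proof of (b).* Section 2 gives $|\mathbb Ee^{\mathrm itY}|\le\mathbb Ee^{-\lambda W'}$ with $\lambda=ct^2$. Decrease $c$ so that $\lambda\le1/6$. Lemma 6 and Jensen's inequality give
$$\mathbb Ee^{-\lambda W'}\le\min\Big(e^{-\lambda(W-C)},\ 1-\tfrac13(1-2^{-\lambda})\Big).$$
The first bound proves (b) when $W\ge2C$, and the second when $W<2C$. ∎

## 4. Theorem 2(a) for $X_{n,p}$

For random $S$, the vector $(g_0,\dots,g_p)$ is a uniform composition of $n+1$ into $p+1$ positive parts. Put
$$\mu=\frac{n+1}{p+1},\qquad q=1-\frac1\mu,\qquad\nu=(p+1)q.$$
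Then $N/2\le\nu\le2N$ and $0\le W-2p\log\mu\le2$. For $m\ge p$ define
$$a_m=a_m(v)=\binom mp\,\mathbb Ev^{X_{m,p}-p}.$$
Along with (a) we prove, for use in Section 5, that
$$|a_m|\le C|a_n|\qquad(p\le m\le n,\ \varepsilon<\delta).\tag{7}$$

### Step 1: independent gaps

Under a new measure $\mathbb P^*$, let $g_0,\dots,g_p$ be independent of each other and of $V$, with $\mathbb P^*(g_i=j)=(1-q)q^{j-1}$ for $j\ge1$. Then $g_i/\mu$ has mean $1$ and variance $q$. Let
$$F_i=(g_i/\mu)^{d_i(v-1)}f_i,$$
where $f_i$ is the function of $(V_i,V_{i+1})$ from Section 2 for a gap of length $g_i$. Put
$$\omega(j)=\big(q+\mathbf 1_{\{j\ge2\}}\big)\big(j/\mu+(\mu/j)^{1/4}\big).$$
We claim that
$$\mathbb E^*\big[|F_i-1|^2\mid g_i=j\big]^{1/2}\le C\varepsilon\,\omega(j),\qquad|j/\mu-1|\le\omega(j),\tag{8}$$
$$\mathbb E^*\big[\omega(g_i)e^{g_i/(4\mu)}\big]\le Cq,\qquad\mathbb E^*\omega(g_i)^2\le C.\tag{9}$$

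For (8), write $x=j/\mu$ and take $\varepsilon\le1/16$. Lemma 4 bounds the conditional norm by
$$C\varepsilon\big(|\log x|+\mathbf 1_{\{j\ge2\}}\big)e^{|\log x|/8}.$$
This is at most $C\varepsilon\omega(j)$; for $j=1$, use $\log\mu\le Cq\mu^{1/8}$. The second inequality in (8) is immediate.

For (9), suppose first that $\mu\le2$. Then $\omega(1)\le3q$, while for $j\ge2$ we have $\omega(j)\le Cj$ and $\mathbb P^*(g_i=j)\le q2^{2-j}$. Summation gives both bounds.

If $\mu>2$, then $q>1/2$ and $\mathbb P^*(g_i=j)\le2\mu^{-1}e^{-j/\mu}$. Both expectations are then at most
$$\frac C\mu\sum_{j\ge1}(j/\mu)^{-1/2}e^{-j/(2\mu)}\le C\int_0^\infty x^{-1/2}e^{-x/2}\,dx.$$
This proves the claim.

Define
$$G(v,w)=\mathbb E^*\prod_{i=0}^pF_i\,e^{w(g_i/\mu-1)},\qquad I_m(v)=\int_{-\pi\mu}^{\pi\mu}G(v,\mathrm i\theta)\,e^{\mathrm i\theta(n-m)/\mu}\,d\theta.$$
By (2), (8) and (9), the series over $(g_i)$ defining $G$ converges absolutely and locally uniformly for $\varepsilon<\delta$, $\operatorname{Re}w<1/4$. So $G$ is analytic there, as is the expectation of each subproduct.

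Every composition of $m+1$ has $\mathbb P^*$-probability $(1-q)^{p+1}q^{m-p}$, and $\sum_id_i=2p$. Fourier inversion and (6) therefore give
$$I_m(v)=2\pi(1-q)^pq^{m-p}\mu^{-2p(v-1)}\,a_m(v).\tag{10}$$

### Step 2: estimates for $G$

Put $h_i=F_ie^{w(g_i/\mu-1)}-1$, with $|w|\le1/4$. By (8), its conditional $L^2$ norm given the gaps is at most $C(\varepsilon+|w|)\omega(g_i)e^{g_i/(4\mu)}$. Apply (2) conditionally on the gaps, and then (9). This gives the hypothesis of Lemma 5 with $\alpha_i=Cq(\varepsilon+|w|)$.

Hence there is an absolute $\rho>0$ such that, on the bidisc $\varepsilon<\rho$, $|w|<\rho$,
$$G(v,w)=e^{\nu\psi(v,w)},\qquad\psi\text{ analytic},\qquad|\psi|\le C(\varepsilon+|w|).\tag{11}$$
At $v=1$ all $F_i$ equal $1$. The mean and variance of $g_i/\mu$ thus give
$$\psi_w(1,0)=0,\qquad\psi_{ww}(1,0)=1.\tag{12}$$

We also need a bound on the whole interval of integration. Let $b_i(\theta)$ be the $L^2$ norm of $\mathbb E^*[F_ie^{\mathrm i\theta g_i/\mu}\mid V]$. Conditioning on $V$ and using (2) gives $|G(v,\mathrm i\theta)|\le\prod_ib_i(\theta)$. We have
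$$|\mathbb E^*e^{\mathrm i\theta g_i/\mu}|^{-2}=1+2q\mu^2\big(1-\cos(\theta/\mu)\big).$$
So Minkowski's inequality, (8) and (9) give
$$b_i(\theta)\le(1+4q\theta^2/\pi^2)^{-1/2}+C\varepsilon q\qquad(|\theta|\le\pi\mu).$$
By Parseval's identity and $\mathbb P^*(g_i=j)\le1/\mu$,
$$\int_{-\pi\mu}^{\pi\mu}b_i^2\,d\theta=2\pi\mu\sum_j\mathbb P^*(g_i=j)^2\,\mathbb E^*\big[|F_i|^2\mid g_i=j\big]\le2\pi\,\mathbb E^*|F_i|^2\le C.$$
Use Cauchy–Schwarz on two of the factors $b_i$ and the pointwise bound on the others. For $0\le\tau\le1$ this yields
$$\int_{\tau\le|\theta|\le\pi\mu}|G(v,\mathrm i\theta)|\,d\theta\le C\exp\big(\nu(C\varepsilon-c\tau^2)\big).\tag{13}$$

### Step 3: large $\nu$

By (11), (12) and Cauchy's estimates, we can fix an absolute $\tau\in(0,\min(1,\rho/4))$ such that
$$|\psi_{ww}-1|\le1/10\qquad(\varepsilon\le\tau,\ |w|\le2\tau).$$
Also $\psi_w(v,0)=O(\varepsilon)$. For small $\varepsilon$, the map $w\mapsto w-\psi_w(v,w)$ is therefore a contraction of the disc $|w|\le\tau$. Its fixed point $w_*$ satisfies
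$$\psi_w(v,w_*)=0,\qquad w_*=O(\varepsilon),\qquad\psi_*:=\psi(v,w_*)=O(\varepsilon).$$
For real $|y|\le\tau$, Taylor's formula gives
$$\psi(v,w_*+\mathrm iy)=\psi_*-\tfrac12y^2\big(1+\vartheta(y)\big),\qquad|\vartheta(y)|\le1/10.\tag{14}$$

Regard $I_m$ as a contour integral in $w=\mathrm i\theta$. Replace the segment from $-\mathrm i\tau$ to $\mathrm i\tau$ by the polygonal path through $-\mathrm i\tau$, $w_*-\mathrm i\tau$, $w_*+\mathrm i\tau$, $\mathrm i\tau$. Call the full resulting contour $\Gamma$.

On the two short connecting segments, (14) and Cauchy's estimates give $\operatorname{Re}\psi\le-0.45\tau^2+C\varepsilon$. Combine this with (13), and choose $\delta$ small compared with $\tau^2$. The integral of $|G|$ over all of $\Gamma$ except its middle segment is then at most $Ce^{-c\nu}|e^{\nu\psi_*}|$.

On the middle segment, use (14) and
$$\int_{-\tau}^{\tau}\big|e^{-\nu y^2(1+\vartheta(y))/2}-e^{-\nu y^2/2}\big|\,dy\le\int_{\mathbb R}\big(e^{-0.45\nu y^2}-e^{-0.5\nu y^2}\big)\,dy<0.06\sqrt{2\pi/\nu}.$$
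It follows that there is an absolute $\nu_0$ such that, for $\nu\ge\nu_0$,
$$I_n(v)=\sqrt{2\pi/\nu}\;e^{\nu\psi_*}(1+\zeta),\quad|\zeta|\le\tfrac12,\qquad\int_\Gamma|G|\,|dw|\le C|I_n(v)|.$$
Since $\operatorname{Re}w\le1$ on $\Gamma$, we conclude that, for $p\le m\le n$,
$$I_n(v)\ne0,\qquad\Big|\frac{I_n(v)}{I_n(1)}\Big|\le e^{C\nu},\qquad|I_m(v)|\le Ce^{(n-m)/\mu}|I_n(v)|.\tag{15}$$

### Step 4: bounded $\nu$, and conclusion

Suppose $\nu<\nu_0$. Taking $\tau=0$ in (13) gives $|I_m(v)|\le C$ for all $m$. By (10),
$$I_n(1)=2\pi\,\mathbb P\big(\mathrm{Bin}(n,1-q)=p\big).$$
As $(n+1)(1-q)=p+1$, the value $p$ is a mode of this binomial law. Its variance is at most $\nu<\nu_0$, so Chebyshev's inequality gives $I_n(1)\ge c$. Cauchy's estimate now gives $I_n(v)/I_n(1)=1+O(\varepsilon)$. Since $\nu\ge1/2$, (15) holds in this case too, after decreasing $\delta$.

By (15), $I_n(v)/I_n(1)$ has an analytic logarithm that vanishes at $v=1$ and has real part at most $C\nu$. The Borel–Carathéodory inequality bounds its modulus by $C\nu\varepsilon$ on the disc of half the radius. By (10),
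$$\mathbb Ev^{X_{n,p}-p}=\mu^{2p(v-1)}\,\frac{I_n(v)}{I_n(1)}.$$
This proves (a). Finally, $a_m/a_n=q^{n-m}I_m/I_n$ and $q\le e^{-1/\mu}$, so (15) also proves (7). ∎

## 5. The remaining cases of Theorem 2

### Part (a) for $Y_{n,p}$

A *fringe subtree* consists of a node and all its descendants. The fringe subtrees containing $S$ are those rooted on the path from the root to the lowest common ancestor of $S$. The numbers $X(\mathcal T)$ of ancestors of $S$ inside these subtrees $\mathcal T$ are $X,X-1,\dots,Y$. Telescoping gives
$$v^Y=v^X+(1-v)\sum_{\mathcal T}v^{X(\mathcal T)},$$
where the sum is over the proper fringe subtrees containing $S$.

An interval of $m<n$ keys forms a fringe subtree exactly when its neighbouring keys have smaller priorities than all of its own. Given this event, the subtree is a random binary search tree. The expected number of such intervals is
$$\frac{2(n-m-1)}{(m+1)(m+2)}+\frac2{m+1}=\frac{2(n+1)}{(m+1)(m+2)}.$$
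Sum over all $S$ and take expectations. We obtain the following coefficient form of [12, eq. (6)]:
$$\binom np\mathbb Ev^{Y_{n,p}-p}=a_n+2(1-v)(n+1)\sum_{m=p}^{n-1}\frac{a_m}{(m+1)(m+2)}.\tag{16}$$

For $m\ge n/2$ we use (7). For $p\le m<n/2$, apply part (a) to both $X_{m,p}$ and $X_{n,p}$. Since $p\ge2$, for small $\varepsilon$ it gives
$$|a_m/a_n|\le(m/n)^p(n/m)^{2p\varepsilon}e^{Cp\varepsilon}\le(m/n)^{3p/4}\le(m/n)^{3/2}.$$
The sum in (16) is therefore $O(|a_n|/n)$. Hence
$$\mathbb Ev^{Y_{n,p}-p}=(1+O(\varepsilon))\,\mathbb Ev^{X_{n,p}-p}.$$
The correction factor is analytic, so (a) follows. ∎

### Part (b) for $X_{n,p}$ and $Y_{n,p}$

Condition on $S$ and use Sections 2 and 3. With $\lambda=ct^2\le1/2$,
$$|\mathbb Ee^{\mathrm itZ}|\le\mathbb E\prod_{i\in B}g_i^{-\lambda}.$$
Here $B=\{0,\dots,p\}$ for $X_{n,p}$ and $B=\{1,\dots,p-1\}$ for $Y_{n,p}$. In both cases $|B|\ge p/2$.

The right side is at most $(\mathbb Eg_0^{-\lambda})^{|B|}$. This is an instance of negative association [8], and has a short direct proof. Given $g_i=j$, the other gaps form a uniform composition of $n+1-j$ into $p$ parts. Pólya's urn couples uniform compositions so that every part is nondecreasing in the total. The conditional expectation of the product of the other factors is thus nondecreasing in $j$. Its covariance with $g_i^{-\lambda}$ is therefore nonpositive. Now use induction on $|B|$ and exchangeability.

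Let $x=n/p$. We have
$$\mathbb P(g_0=j)=\binom{n-j}{p-1}\Big/\binom np\le\frac1x,$$
with equality at $j=1$. If $x\ge16$, then
$$\mathbb Eg_0^{-\lambda}\le\int_0^1(xu)^{-\lambda}\,du=\frac{x^{-\lambda}}{1-\lambda}\le(x/4)^{-\lambda}\le x^{-\lambda/2}.$$
If $x<16$, then
$$\mathbb Eg_0^{-\lambda}\le1-(1-1/x)(1-2^{-\lambda})\le x^{-c\lambda}.$$
This proves (b) and completes the proof of Theorem 2. ∎

## 6. Proofs of Theorems 3 and 1

**Theorem 3(i).** On a fixed disc about $0$, the cumulant generating function of $Z-p$ is $W(e^s-1)+R(e^s)$. Cauchy's estimates give the bound on $\kappa_j-W$. Letting $t\to0$ in Theorem 2(b) gives $\sigma^2\ge cW$. Since $1\le N\le2W$, we get $\sigma^2\asymp W$, $\sigma\ge c$ and $\gamma=O(1)$.

**(ii).** For $|u|\le c_1\sigma$, with $c_1$ a small absolute constant, (i) gives
$$\begin{aligned}\mathbb Ee^{\mathrm iu(Z-\mathbb EZ)/\sigma}&=\exp\Big(-\frac{u^2}2+\frac{\gamma(\mathrm iu)^3}{6\sigma}+O\Big(\frac{u^4}{\sigma^2}\Big)\Big)\\&=e^{-u^2/2}\Big(1+\frac{\gamma(\mathrm iu)^3}{6\sigma}\Big)+O\Big(\frac{u^4+u^6}{\sigma^2}e^{-u^2/4}\Big).\end{aligned}$$
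For $c_1\sigma\le|u|\le\pi\sigma$, Theorem 2(b) bounds the modulus of the left side by $e^{-cu^2}$. Fourier inversion on $[-\pi\sigma,\pi\sigma]$ gives (ii).

**(iii).** By Chebyshev's inequality, $Z$ has an atom of mass at least $c/\sigma$. Hence $d_K(Z)\ge c/\sigma$. For the other assertions we may assume that $\sigma$ is large.

Sum (ii) over the $k$ with $x_k\le x$. The terms with $|x_k|\le\sigma^{2/3}$ have total error $O(\sigma^{-4/3})$. The remaining terms contribute $O(\sigma^{-4/3})$ on both sides, by Chebyshev's inequality and Gaussian decay. The midpoint rule evaluates the sum of the main terms with error $O(\sigma^{-2})$. Writing $\{\cdot\}$ for the fractional part, we obtain, uniformly in $x$,
$$\mathbb P(Z\le\mathbb EZ+\sigma x)-\Phi(x)=\frac{\varphi(x)}\sigma\Big(\frac12-\{\mathbb EZ+\sigma x\}+\frac\gamma6(1-x^2)\Big)+O(\sigma^{-4/3}).$$
Both $\varphi(x)$ and $\varphi(x)|1-x^2|$ are largest at $0$. Within distance $1/\sigma$ of $0$, the term $\frac12-\{\mathbb EZ+\sigma x\}$ comes arbitrarily close to both $\frac12$ and $-\frac12$. Taking the supremum of the absolute value proves (iii).

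**(iv).** We use the following result of the Saulis–Statulevičius theory [3, Theorem 2.1]. Let $\eta$ have mean $0$, variance $1$, and $|\kappa_j(\eta)|\le(j-2)!/\Delta^{j-2}$ for all $j\ge3$. Then, for $0\le x\le c\Delta$,
$$\mathbb P(\eta\ge x)=(1-\Phi(x))\,e^{O(x^3/\Delta)}\big(1+O((1+x)/\Delta)\big),$$
with universal constants. By (i), this applies to $\pm(Z-\mathbb EZ)/\sigma$ with $\Delta=c\sigma$.

**(v).** We may assume that $N/W$ is less than a small absolute constant. Then $W$ is large, and $\lambda:=\mathbb EZ-p=W+R'(1)\asymp W$. Put
$$e_k=\mathbb P(Z-p=k)-e^{-\lambda}\frac{\lambda^k}{k!},\qquad H(t)=\sum_{k\ge0}e_k\,e^{\mathrm it(k-\lambda)}.$$
Let $\tilde R(v)=R(v)-R'(1)(v-1)$. For $|t|\le\delta/2$, Theorem 2(a) gives
$$H(t)=e^{\lambda(e^{\mathrm it}-1-\mathrm it)}\big(e^{\tilde R(e^{\mathrm it})}-1\big).$$
Cauchy's estimates give $|\tilde R(e^{\mathrm it})|\le CNt^2$ and $|\tilde R'(e^{\mathrm it})|\le CN|t|$. So on this range
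$$|H|\le CNt^2e^{-cWt^2},\qquad|H'|\le CN\big(|t|+W|t|^3\big)e^{-cWt^2}.$$

On $\delta/2\le|t|\le\pi$, Theorem 2(b) gives $|H|\le2e^{-cW}$. Also $|H''|\le\sigma^2+\lambda\le CW$. Taylor's formula with step $e^{-cW/2}$ then gives $|H'|\le CWe^{-cW/2}$ there. Altogether,
$$\int_{-\pi}^\pi\big(|H|^2+\lambda^{-1}|H'|^2\big)\,dt\le CN^2W^{-5/2}.$$
By Cauchy–Schwarz and Parseval's identity,
$$\Big(\sum_k|e_k|\Big)^2\le\sum_k\frac1{1+(k-\lambda)^2/\lambda}\cdot\sum_k\Big(1+\frac{(k-\lambda)^2}\lambda\Big)e_k^2\le C\sqrt W\cdot N^2W^{-5/2}.$$
This proves (v). (For general Fourier methods of this kind, see [9].) ∎

**Theorem 1.** The two-sided bound is Theorem 3(iii) with $W=2p\log(n/p)$.

We always have $p\log(n/p)\le n-p$. For $p\ge n/2$ this quantity is at least $(n-p)/2$. For $p\le n/2$ it is at least $\min(\log n,\frac n2\log2)$, by concavity. So $W\to\infty$ if and only if $n-p\to\infty$.

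If $p=o(n)$, then $N/W\to0$, so $\sigma^2\sim W$ and $\gamma\to1$. Theorem 3(iii) gives the stated constant.

Finally, let $n-p=k$ be fixed. With probability tending to $1$, the unmarked keys avoid $1$ and $n$ and are at mutual distance at least $3$. Then $Y=X$. By (1), an unmarked key $j$ lies outside the spanning tree exactly when $U_j>\max(U_{j-1},U_{j+1})$. Given such a set $S$, these $k$ events are independent, and each has probability $1/3$. ∎
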